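\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate]{itemsep=0.3ex,topsep=1ex}
\setlist[itemize]{itemsep=0.3ex,topsep=1ex}

\newcommand{\dd}{\mathinner{.\,.\allowbreak}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\val}{\mathsf{val}}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}

\title{Compressed Inverse Suffix Arrays, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The suffix array ($\SA$) of a text $T\in[0\dd\sigma)^n$ maps lexicographic ranks to suffixes, and the inverse suffix array ($\ISA$) maps suffixes to their ranks. Thankachan [FOCS 2026] showed that a small structure kept beside the packed text answers $\ISA$ queries in doubly logarithmic time. That theorem consists of three space--time trade-offs, derived from a hierarchy of sampled Burrows--Wheeler transforms.

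We give a short proof of the full theorem. Three instances of one building block replace the hierarchy, and one choice of parameters covers all cases. For $1\le\tau=O(\log\sigma)$, the structure occupies $O((n/\tau)\log\sigma+n\log\log\log\sigma)$ auxiliary bits and answers $\ISA$ queries in time $t_{\ISA}=O(\tau+\log\log n/\log\log\sigma)$. It therefore has both the smallest space and the fastest time of the three original trade-offs. As before, $\SA$ queries take $O(t_{\ISA}\tau\log_\sigma n)$ time.
\end{abstract}

\section{Introduction and Related Work}

Consider a text $T[0\dd n)$ with characters from $[0\dd\sigma)$, where $2<\sigma\le n$. Its final character is $\$=0$, which appears nowhere else. For a position $x\in[0\dd n)$, let $\ISA[x]$ be the number of suffixes of $T$ that are lexicographically smaller than $T[x\dd n)$. This permutation of $[0\dd n)$ is the \emph{inverse suffix array}, and its inverse $\SA$ is the \emph{suffix array}. Written out, each takes $\Theta(n\log n)$ bits, while the text takes only $n\lceil\log\sigma\rceil$.

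We use the conventions of~\cite{Tha26a}. The model is the word RAM with $\Theta(\log n)$-bit words, and $\log x$ means $\max\{1,\log_2x\}$, also inside iterated logarithms. The text is \emph{packed}: each character occupies $\lceil\log\sigma\rceil$ bits, and any $O(\log_\sigma n)$ consecutive characters can be read as an integer in $O(1)$ time, with the first character most significant.

\subsection{Space Regimes and Known Trade-offs}

\paragraph{Compact Space.}
The FM-index~\cite{FM05} and the compressed suffix array~\cite{GV05} represent both arrays in $O(n\log\sigma)$ bits. The latter has query time $O(\log_\sigma^\epsilon n)$ for any fixed $\epsilon>0$, and Rao~\cite{Rao02} gave further trade-offs. Thankachan~\cite{Tha26a} made the $\ISA$ query time doubly logarithmic. Kempa and Kociumaka~\cite{KK26a} then made it constant, using their reduction to prefix special rank queries~\cite{KK26b}.

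\paragraph{Auxiliary Space.}
When the text is kept, only the additional bits need to be counted, and there can be $o(n\log\sigma)$ of them. The main theorem of~\cite{Tha26a} belongs to this regime.

\begin{theorem}[{\cite[Theorem 1.2]{Tha26a}}]\label{thm:old}
Fix $\epsilon\in(0,1)$, and let $\tau$ be an integer with $1\le\tau=O(\log\sigma)$. For each row below, there is a structure of the stated size that, together with the packed text, answers $\ISA$ queries in time $t_{\ISA}$ and $\SA$ queries in time $O(t_{\ISA}\tau\log_\sigma n)$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
\textbf{Auxiliary space (bits)} & $t_{\ISA}$\\
\hline
$O((n/\tau)\log\sigma+n\log^\epsilon\sigma)$ & $O(\tau+\log\log n/\log\log\sigma)$\\
$O((n/\tau)\log\sigma+n\log\log\sigma)$ & $O(\tau+\log\log_\sigma n)$\\
$O((n/\tau)\log\sigma+n\log\log\log\sigma)$ & $O((\tau+\log\log\log\sigma)\log\log\sigma+\log\log n)$\\
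\hline
\end{tabular}
\end{center}
\end{theorem}

We know of no proof of this theorem other than the original one. The space bound of~\cite{KK26a} covers only $\tau=O(1)$. A later structure of Thankachan~\cite{Tha26b} uses $O(n/s)$ auxiliary words for any $s\in[1\dd n]$, but its query time $s^3\log^{O(1)}n$ does not give the bounds above.

\subsection{Our Results}

We prove Theorem~\ref{thm:old} in the following stronger form.

\begin{theorem}[\bf One Encoding for All Three Trade-offs]\label{thm:main}
Let $\tau$ be an integer with $1\le\tau=O(\log\sigma)$. There is a structure of
\[
O((n/\tau)\log\sigma+n\log\log\log\sigma)
\]
bits that, together with the packed text, answers $\ISA$ queries in time $t_{\ISA}=O(\tau+\log\log n/\log\log\sigma)$ and $\SA$ queries in time $O(t_{\ISA}\tau\log_\sigma n)$.
\end{theorem}

The space is that of the third row of Theorem~\ref{thm:old}, which is the smallest. The time is that of the first row, and is clearly within the third. It is also within the second, because $\log\log n\le\log\log_\sigma n+\log\log\sigma$. Hence Theorem~\ref{thm:main} implies all of Theorem~\ref{thm:old}.

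\paragraph{What Becomes Simpler.}
Both proofs start from a stored $\ISA$ value and jump leftward through the text until they reach the query position. In~\cite{Tha26a}, each jump length has its own structure, built over all sampled positions of its level. Offering $\Delta$ lengths multiplies the space by $\Delta$, so $\Delta$ must be small and the distance is covered one base-$\Delta$ digit at a time. This takes about $\Delta\log_\Delta\log_\sigma n$ structures, and the third trade-off needs a modified hierarchy with its own case analysis.

We store each position only for the one length it needs, namely its distance to the next coarser sample. The number of lengths then enters the space only through its logarithm, so a single jump covers all but $O(\log\log n)$ characters of the distance. What remains is short enough to walk. The hierarchy and its summations, the digit decomposition, the reduction to a divisible text length, and the separate treatment of the trade-offs all disappear. We also need no Burrows--Wheeler matrices.

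\paragraph{Ideas Taken from Earlier Work.}
Walking leftward from a sampled $\ISA$ value comes from the FM-index~\cite{FM05}. Belazzougui and Navarro~\cite{BN14} implemented one such step by monotone hashing. Thankachan~\cite{Tha26a} saw that the hash function can take its input from the text, and that a step can span several characters. In particular, the case $h=H$ of our Lemma~\ref{lem:jump} is essentially contained in~\cite[Section 4.2]{Tha26a}. Using a smaller but slower hash function for the shortest steps, and deriving $\SA$ from $\ISA$ by permutation inversion, also follow that paper. Grouping suffixes by their distance to the next sample appears in Rao's suffix array~\cite{Rao02}.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} states the results that we use without proof, all of which concern general sets and permutations. Section~\ref{sec:block} gives the building block, and Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

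\section{Preliminaries}\label{sec:prelim}

We assume that $n$ exceeds a suitable constant. The space bounds for individual structures omit additive terms of $o(n)$ bits, such as lookup tables. This is harmless, since we build $O(1)$ structures and are allowed $\Omega(n)$ bits.

\subsection{Rank and Select Queries}

Let $S\subseteq[0\dd u)$ be a set of $m\le n$ integers. We write $\rank_S(k)$ for the number of elements of $S$ smaller than $k$, and $\select_S(i)$ for the element of rank $i$. A \emph{monotone minimal perfect hash function} (MMPHF) returns $\rank_S(k)$ for every $k\in S$. It has no access to $S$ and may return anything on other inputs.

\begin{itemize}
\item \textbf{Indexable Dictionary}~\cite{RRR07}\textbf{.} For $u=n^{O(1)}$, one can support $\select_S$ in $O(1)$ time using $O(m\log(u/m))$ bits.

\item \textbf{Small MMPHF}~\cite{BBPV09,BN14}\textbf{.} For $u=n^{O(1)}$, there is an MMPHF of $O(m\log\log\log(u/m))$ bits with query time $O(\log\log(u/m))$.

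\item \textbf{Fast MMPHF}~\cite{BBPV09,BBPV11,BN14}\textbf{.} For $\log u=n^{O(1)}$, there is an MMPHF of $O(m\log\log(u/m))$ bits with query time $O(1+\log u/\log n)$.
\end{itemize}

For $u=n^{O(1)}$, these are the tools used in~\cite{Tha26a}. We also let the keys of the fast MMPHF span several words. If $u>n^2$, then $u/m\ge\sqrt u$, so the stated bound is the known one for $\ell$-bit strings: $O(m\log\ell)$ bits and $O(\ell/\log n)$ time (see~\cite{BBPV11} and~\cite[Theorem 2]{BBPV10}). For completeness, Appendix~\ref{app:long} derives it from the case $u=n^{O(1)}$.

\subsection{Inverting a Permutation}\label{sec:perm}

Let $\varphi$ be a permutation of $[0\dd n)$ and let $s\in[1\dd n]$. Munro \emph{et al.}~\cite[Theorem 3.1]{MRRR12} give an index of $O((n/s)\log n)$ bits that finds any entry of $\varphi^{-1}$ with at most $s+1$ evaluations of $\varphi$ and $O(s)$ further time.

\section{The Building-Block Data Structure}\label{sec:block}

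For $y\ge n$, define $T[y]=0$ and $\ISA[y]=0$. These values are not stored. Tuples are compared lexicographically.

\begin{observation}\label{obs:order}
Let $x,x'\in[0\dd n)$ and $j\ge1$. If $\ISA[x]<\ISA[x']$, then
\[
\bigl(T[x\dd x+j),\ \ISA[x+j]\bigr)<\bigl(T[x'\dd x'+j),\ \ISA[x'+j]\bigr).
\]
\end{observation}

\begin{proof}
Since $\$$ is unique, the two suffixes first differ at an offset $d$ with $x+d<n$ and $x'+d<n$, and there $T[x+d]<T[x'+d]$. If $d<j$, the first components are ordered as claimed. If $d\ge j$, the first components are equal, both $x+j$ and $x'+j$ lie in $[0\dd n)$, and the same mismatch gives $\ISA[x+j]<\ISA[x'+j]$.
\end{proof}

\begin{lemma}[One Jump]\label{lem:jump}
Let $1\le h\le H\le n$ be integers, and let $x^+$ denote the smallest multiple of $H$ greater than $x$. There is a structure $J(h,H)$ of
\[
O((n/h)\log(H\log\sigma))
\]
bits with the following property. Given a multiple $x\in[0\dd n)$ of $h$, the value $\ISA[x^+]$, and the packed text, it returns $\ISA[x]$ in $O(1+H/\log_\sigma n)$ time.
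\end{lemma}

\begin{proof}
For each of the $m=\lceil n/h\rceil$ multiples $x$ of $h$ in $[0\dd n)$, define
\[
\key(x)=\bigl(x\bmod H,\ T[x\dd x^+),\ \ISA[x^+]\bigr),
\qquad
\val(x)=(x\bmod H)\cdot n+\ISA[x].
\]
Table~\ref{tab:example} shows an example. The values are distinct, and we claim that $\val(x)<\val(x')$ implies $\key(x)<\key(x')$. If $x$ and $x'$ differ modulo $H$, their residues decide both comparisons. Otherwise, apply Observation~\ref{obs:order} with $j=H-(x\bmod H)$. Thus $\key(x)$ has the same rank in the set $K$ of all keys as $\val(x)$ has in the set $V$ of all values, which gives
\begin{equation}\label{eq:jump}
\ISA[x]=\select_V\bigl(\rank_K(\key(x))\bigr)\bmod n.
\end{equation}

Write each key as a string of
\[
\ell=\lceil\log H\rceil+H\lceil\log\sigma\rceil+\lceil\log n\rceil
\]
bits, with one fixed-width field per component and the middle field padded with zeros. This preserves the order, since keys with equal first components have substrings of equal length. We store a fast MMPHF for $K\subseteq[0\dd2^\ell)$ and an indexable dictionary for $V\subseteq[0\dd Hn)$.

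Since $\log(2^\ell/m)=O(H\log\sigma)$, the MMPHF takes $O(m\log(H\log\sigma))$ bits. Since $Hn/m\le H^2$, the dictionary takes $O(m\log H)$ bits. A query assembles $\key(x)$ from its input and the text, and then evaluates~\eqref{eq:jump}. Both parts take $O(1+\ell/\log n)=O(1+H/\log_\sigma n)$ time.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
$x$ & $\key(x)$ & $\val(x)$ & $\ISA[x]$\\
\hline
4 & $(0,\texttt{issi},7)$ & 3 & 3\\
0 & $(0,\texttt{miss},3)$ & 5 & 5\\
8 & $(0,\texttt{ppi\$},0)$ & 7 & 7\\
10 & $(2,\texttt{i\$},0)$ & 25 & 1\\
6 & $(2,\texttt{si},7)$ & 32 & 8\\
2 & $(2,\texttt{ss},3)$ & 35 & 11\\
\hline
\end{tabular}
\caption{$J(2,4)$ for $T=\texttt{mississippi\$}$. Sorting the keys also sorts the values.}
\label{tab:example}
\end{table}

\begin{corollary}\label{cor:step}
There is a structure $J'$ of $O(n\log\log\log\sigma)$ bits that, given $x\in[0\dd n)$, the value $\ISA[x+1]$, and the packed text, returns $\ISA[x]$ in $O(\log\log\sigma)$ time.
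\end{corollary}

\begin{proof}
Build $J(1,1)$ with the small MMPHF in place of the fast one. Here $m=n$ and $2^\ell=O(\sigma n)$.
\end{proof}

\section{An ISA Encoding with Doubly Logarithmic Query Time}\label{sec:final}

\paragraph{Data Structure.}
Let $\beta=(\log\sigma)/\tau=\Omega(1)$, our budget in bits per text position. Let $a$, $h$ and $g$ be the smallest numbers in $\{1,2,4,\dots\}$ such that
\begin{equation}\label{eq:lower}
a\ge\frac{\log\log\sigma}{\beta},\qquad
h\ge\frac{\log\log n}{\beta},\qquad
g\ge\frac{\log n}{\beta}=\tau\log_\sigma n.
\end{equation}
Then $a\le h\le g$, and $a$ divides $h$. By minimality,
\begin{equation}\label{eq:upper}
a-1<\frac{2\log\log\sigma}{\beta},\qquad
h-1<\frac{2\log\log n}{\beta},\qquad
g<2\tau\log_\sigma n.
\end{equation}
In particular, $a=O(\log\log\sigma)$ and $g=O(\log n)$, so $g\le n$. We store the $\ISA$ values at the multiples of $g$ in an array, together with the three structures $J(h,g)$, $J(a,a)$ and $J'$.

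\paragraph{The Query Algorithm.}
Given $x\in[0\dd n)$, let $y=a\lceil x/a\rceil$ and $z=h\lceil x/h\rceil$. Then $x\le y\le z$, and $a$ divides $z-y$. In the steps below, the $\ISA$ value of a position $\ge n$ is $0$ by convention, and no structure is consulted for it.
\begin{enumerate}
\item Look up the $\ISA$ value at the smallest multiple of $g$ greater than $z$. Obtain $\ISA[z]$ from it with one query to $J(h,g)$.
\item Obtain $\ISA[z-a],\ISA[z-2a],\dots,\ISA[y]$ in turn, with $(z-y)/a$ queries to $J(a,a)$.
\item Obtain $\ISA[y-1],\ISA[y-2],\dots,\ISA[x]$ in turn, with $y-x$ queries to $J'$.
\end{enumerate}
Each query needs exactly the $\ISA$ value obtained just before it. By Lemma~\ref{lem:jump} and Corollary~\ref{cor:step}, the last value obtained is $\ISA[x]$.

\paragraph{Bounding the Time.}
We use~\eqref{eq:lower} and~\eqref{eq:upper}. Step~1 takes $O(1+g/\log_\sigma n)=O(\tau)$ time. Since $z-y\le h-1<g$, Step~2 takes time
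\[
O\Bigl(\frac{z-y}{a}\Bigl(1+\frac{a}{\log_\sigma n}\Bigr)\Bigr)
=O\Bigl(\frac{h-1}{a}+\frac{g}{\log_\sigma n}\Bigr)
=O\Bigl(\frac{\log\log n}{\log\log\sigma}+\tau\Bigr).
\]
Since $y-x\le a-1$, Step~3 takes time
\[
O((a-1)\log\log\sigma)=O\Bigl(\tau\cdot\frac{(\log\log\sigma)^2}{\log\sigma}\Bigr)=O(\tau).
\]
Altogether, $t_{\ISA}=O(\tau+\log\log n/\log\log\sigma)$.

\paragraph{Bounding the Space.}
We have $\log(g\log\sigma)=O(\log\log n)$ and $\log(a\log\sigma)=O(\log\log\sigma)$. So the array, $J(h,g)$ and $J(a,a)$ occupy
\[
O\Bigl(\frac ng\log n\Bigr),\qquad
O\Bigl(\frac nh\log\log n\Bigr),\qquad
O\Bigl(\frac na\log\log\sigma\Bigr)
\]
bits, respectively. By~\eqref{eq:lower}, each of these is $O(n\beta)=O((n/\tau)\log\sigma)$. The structure $J'$ adds $O(n\log\log\log\sigma)$ bits.

\paragraph{Supporting Suffix Array Queries.}
Add the index of Section~\ref{sec:perm} with $\varphi=\ISA$ and $s=g$. It occupies $O((n/g)\log n)=O(n\beta)$ bits and answers an $\SA$ query in $O(g\cdot t_{\ISA})=O(t_{\ISA}\tau\log_\sigma n)$ time. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:old}. \qed

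\section{Concluding Remark}

Only Step~2 of the query algorithm can take more than $O(\tau)$ time. For constant $\tau$, the structure of~\cite{KK26a} shows that this extra cost is avoidable. We leave open whether $t_{\ISA}=O(\tau)$ is possible for every $\tau$ within the space of Theorem~\ref{thm:main}.

\appendix
\section{The Fast MMPHF for Long Keys}\label{app:long}

This is the bucketing argument of~\cite{BBPV09,BBPV11}. Let $S$ consist of $m\le n$ keys of $\ell$ bits each, where $\log n\le\ell=n^{O(1)}$. Cut the sorted keys into buckets of $\ell$ consecutive keys, the last possibly smaller. The \emph{name} of a bucket is the longest common prefix of its keys. A name determines its bucket. Indeed, a name of length $\ell$ is the only key of its bucket. A bucket with a shorter name $w$ has a key starting with $w0$ and a key starting with $w1$, so it contains the largest key of $S$ starting with $w0$.

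Prepend a $1$ to every key and name, and read the results as at most $2n$ integers below $2^{\ell+1}$. Their nonzero differences have at most $4n^2(\ell+1)$ prime divisors in total. Hence there is a prime $p=n^{O(1)}$ modulo which distinct integers among them stay distinct.

Build two fast MMPHFs over the universe $[0\dd p)$. The first, on the residues of the keys, indexes an array holding each key's rank within its bucket and the length of that bucket's name. The second, on the residues of the names, indexes an array holding the number of keys in earlier buckets. The space is $O(m\log\log n+m\log\ell+\lceil m/\ell\rceil\log n)=O(m\log\ell+\log n)$ bits. A query looks up its key, truncates the key to the stored length, looks up the resulting name, and adds the two counts. Each residue is computed word by word with Horner's rule, so the time is $O(\ell/\log n)$.

\end{document}
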